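\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Fourier Tails and the Regularity of $\mathbf{1/2}$-Harmonic Maps into Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Da Lio and Rivi\`ere that every weak $1/2$-harmonic map from the real line into a sphere is $C^\infty$. After transferring the map to the circle, we show that the $L^2$ norm of its Fourier tail beyond frequency $3N$ is $o(1)$ times that of its tail beyond frequency $N$. This one estimate gives all derivatives at once. It follows from Parseval's identity and the triangle and Cauchy--Schwarz inequalities.
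\end{abstract}

{\small {\bf Key words.} Fractional harmonic maps, regularity, conservation laws, Fourier series.}\par
{\small {\bf MSC 2020.} 58E20, 35R11, 35B65, 42A16.}

\tableofcontents

\section{Introduction}

Conformally invariant variational problems lead to equations that lie just outside the reach of linear elliptic theory. The model is the Dirichlet energy of maps from a planar domain into the unit sphere $S^{m-1}\subset\R^m$. Its critical points solve $-\Delta u=u|\nabla u|^2$, and the right-hand side is a priori only integrable. H\'elein \cite{Hel} showed that they are nevertheless smooth. He used Shatah's conservation law \cite{Sha},
\begin{equation}\label{shatah}
{\rm div}\,(u\wedge\nabla u)=0\,,
\end{equation}
and the constraint $|u|=1$ to turn the nonlinearity into a sum of Jacobians. Wente's inequality \cite{W} then gives continuity, and a separate argument gives the higher derivatives.

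Da Lio and Rivi\`ere \cite{DR1} introduced a one-dimensional counterpart, the {\it $L$-energy}
$$
L(u)=\int_\R|\Delta^{1/4}u|^2\,dx\,,
$$
where $\Delta^{1/4}$ has symbol $|\xi|^{1/2}$. Let $\dot H^{1/2}(\R,S^{m-1})$ be the set of measurable maps $u\colon\R\to S^{m-1}$ with $L(u)<\infty$, and let $\Pi(z)=z/|z|$.

\begin{Definition}\label{def}
We call $u\in\dot H^{1/2}(\R,S^{m-1})$ a weak $1/2$-harmonic map when
$$
\frac{d}{dt}\Big|_{t=0}L\big(\Pi(u+t\phi)\big)=0\qquad\mbox{for all }\phi\in C_c^\infty(\R,\R^m)\,.
$$
\end{Definition}

The main theorem of \cite{DR1} is that these maps are smooth. Our purpose is to prove it by a short computation with Fourier coefficients. Put $\T=\R/2\pi\Z$ and
\begin{equation}\label{defv}
v(\theta)=u\big(\tan(\theta/2)\big)=\sum_{k\in\Z}v_k\,e^{ik\theta}\,,\qquad \theta\in\T\,.
\end{equation}
The analogue of (\ref{shatah}) is known \cite{DR1,MaS}. We use it in the following form.

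\begin{Proposition}\label{EL}
If $u$ is a weak $1/2$-harmonic map, then $\sum_k|k||v_k|^2<\infty$ and
\begin{equation}\label{cl}
\sum_{k+l=n}\big(|l|-|k|\big)\,v_k\wedge v_l=0\qquad\mbox{for every }n\in\Z\,.
\end{equation}
\end{Proposition}

For an integer $N\ge1$ define
$$
\tau(N)=\Big(\sum_{|k|>N}|v_k|^2\Big)^{1/2},\qquad
\eps(N)=\Big(\sum_{k\in\Z}\min\Big\{1,\frac{|k|}{N}\Big\}\,|k|\,|v_k|^2\Big)^{1/2}.
$$
When $\sum_k|k||v_k|^2$ is finite, $\eps(N)\to0$ by dominated convergence. The new ingredient of this paper is the next estimate.

\begin{Theorem}\label{tail}
Let $v\colon\T\to S^{m-1}$ be a measurable map that satisfies (\ref{cl}) and $\sum_k|k||v_k|^2<\infty$. Then, whenever $\eps(N)\le1$,
\begin{equation}\label{decay}
\tau(3N)\le 71\,\eps(N)\,\tau(N)\,.
\end{equation}
\end{Theorem}

The idea is to write $v=a+b$, where $a$ carries the frequencies $|k|\le N$. Expressions quadratic in $a$ have no frequencies beyond $2N$. In that range the constraint $|v|=1$ therefore controls $a\cdot b$, and (\ref{cl}) controls $a\wedge b$. Since $|a|$ is close to $1$, these two products determine $b$. The only compensation needed is the triangle inequality $\big||l|-|k|\big|\le|k+l|$.

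The factor in (\ref{decay}) tends to zero, so $\tau(N)$ decays faster than every power of $N$. This gives the full regularity theorem, with no intermediate continuity statement and no bootstrap.

\begin{Theorem}[Da Lio--Rivi\`ere]\label{main}
Every weak $1/2$-harmonic map $u\in\dot H^{1/2}(\R,S^{m-1})$ agrees almost everywhere with a $C^\infty$ map, and so lies in $H^s_{loc}$ for all $s\in\R$. Moreover $v\in C^\infty(\T)$, the map $u$ is Lipschitz on $\R$, and for $0<\gamma\le1$
\begin{equation}\label{morrey}
\sup_{x_0\in\R,\ r>0}\ r^{-\gamma}\int_{x_0-r}^{x_0+r}|\Delta^{1/4}u|^2\,dx<\infty\,.
\end{equation}
\end{Theorem}

Several proofs of smoothness are known. The original one rests on three-term commutator estimates, obtained by Littlewood--Paley theory and Hardy--BMO duality. These are localized to give a Morrey estimate, and the bootstrap is carried out in \cite{DR2}. Schikorra \cite{Sch} replaced the paraproducts by pointwise inequalities between symbols, following Tartar \cite{Tar}; his proof of H\"older continuity uses Lorentz spaces and localization. Millot and Sire \cite{MiS} pass to the harmonic extension and apply the regularity theory of harmonic maps with free boundary, for which see \cite{Schev,LP}. The most direct proof we know is that of Mazowiecka and Schikorra \cite{MaS}, developed further in \cite{MPS}. It deduces continuity from the conservation law by means of a fractional div-curl theorem in the Hardy space and Lorentz--Sobolev embeddings, and it too leaves smoothness to a further argument. The proof below needs no Hardy, BMO or Lorentz spaces, no localization and no elliptic regularity theory.

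Some of its ideas have clear precedents. Treating the scalar product by the constraint and the wedge product by the equation is the scheme of \cite{DR1}. Reading the compensation from an inequality between frequencies comes from \cite{Tar,Sch}. The splitting $v=a+b$ is a rudimentary form of Bony's paralinearization \cite{Bo}, and Tao \cite{Tao} used the near-orthogonality of the low and high frequencies of a sphere-valued map in his work on wave maps. That $|a|$ is close to $1$ is a variant of a familiar property of VMO maps \cite{BN}. Chang, Wang and Yang \cite{CWY} avoided the Hardy space for classical harmonic maps by proving decay in a norm weaker than the energy. Fourier series were applied to the stationarity condition for $L$, and to the fractional divergence, in \cite{DLR,Ga}.

Like the theorem of \cite{DR1}, our argument concerns round spheres and solutions on the whole line. It bypasses the commutator estimates of that paper and does not reprove them.

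\medskip

The remaining sections contain the following.
\begin{itemize}
\item[-] Section \ref{not} fixes notation and expresses $L$ on the circle.
\item[-] Section \ref{conv} proves a classical convolution inequality.
\item[-] Section \ref{dec} proves Theorem \ref{tail}.
\item[-] Section \ref{reg} proves Proposition \ref{EL} and Theorem \ref{main}.
\end{itemize}

\section{Notations and Definitions}\label{not}

For $p,q\in\C^m$ let $p\cdot q=\sum_ip^iq^i$, and let $p\wedge q$ be the matrix with entries $p^iq^j-p^jq^i$. Both products are complex bilinear. Vectors and matrices carry the Euclidean norm of their entries, so $|p\cdot q|\le|p||q|$, $|p\wedge q|\le2|p||q|$ and $|Mp|\le|M||p|$. For $p,q\in\R^m$,
\begin{equation}\label{alg}
|p|^2q=(p\cdot q)\,p-(p\wedge q)\,p\,.
\end{equation}

For a scalar, vector or matrix valued function $f$ on $\T$, we write $f_k$ for its Fourier coefficients and $\|f\|$ for its norm in $L^2(d\theta/2\pi)$. Thus $\|f\|^2=\sum_k|f_k|^2$. We set
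$$
P_{>N}f=\sum_{|k|>N}f_k\,e^{ik\theta}\,.
$$
The convolution of two sequences is $(\alpha*\beta)_n=\sum_{k+l=n}\alpha_k\beta_l$.

For a function $f$ on $\R$ put
$$
Df(x,y)=\frac{f(x)-f(y)}{x-y}\,,\qquad \tilde f(\theta)=f\big(\tan(\theta/2)\big)\,.
$$
We use the standard identity $L(f)=\frac1{2\pi}\|Df\|_{L^2(\R^2)}^2$, which is Plancherel's theorem applied to the differences $f(\cdot+h)-f$. The substitution $x=\tan((\theta+h)/2)$, $y=\tan(\theta/2)$ turns $dx\,dy/(x-y)^2$ into $d\theta\,dh/(4\sin^2(h/2))$. So for bounded $f$, Parseval's identity and the value of the integral of the Fej\'er kernel give
\begin{equation}\label{circle}
L(f)=\sum_k|\tilde f_k|^2\int_{-\pi}^{\pi}\frac{\sin^2(kh/2)}{\sin^2(h/2)}\,dh=2\pi\sum_k|k|\,|\tilde f_k|^2\,.
\end{equation}
Let $X$ be the space of bounded measurable functions on $\R$, scalar or vector valued, with $L(f)<\infty$. Polarizing (\ref{circle}), we get for $f,g\in X$
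\begin{equation}\label{form}
E(f,g):=\frac1{2\pi}\iint_{\R^2}Df\cdot Dg\ dx\,dy=2\pi\sum_l|l|\,\tilde f_l\cdot\tilde g_{-l}\,,
\end{equation}
and the series converges absolutely.

\section{A Convolution Estimate}\label{conv}

The following lemma is the Fourier form of the Ladyzhenskaya type inequality $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{\dot H^{1/2}}$ for functions of mean zero.

\begin{Lemma}\label{lady}
If $\beta\in\ell^2(\Z)$ is nonnegative and $\beta_0=0$, then
$$
\|\beta*\beta\|_{\ell^2}\le5\,\|\beta\|_{\ell^2}\Big(\sum_k|k|\,\beta_k^2\Big)^{1/2}.
$$
\end{Lemma}

\noindent{\bf Proof.} If $k+l=n$, one of $|k|,|l|$ is at least $|n|/2$. By symmetry and Cauchy--Schwarz,
$$
(\beta*\beta)_n^2\le\Big(2\sum_{|k|\ge|n|/2}\beta_k\beta_{n-k}\Big)^2\le4\,\|\beta\|_{\ell^2}^2\sum_{|k|\ge|n|/2}\beta_k^2\,.
$$
Now sum over $n$. Each $k\ne0$ occurs for $4|k|+1\le5|k|$ values of $n$, and $\sqrt{20}\le5$.\hfill$\Box$

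\section{Tail Decrease Control: Proof of Theorem \ref{tail}}\label{dec}

Fix $N$ with $\eps:=\eps(N)\le1$, and write $\tau=\tau(N)$. Set
$$
b=P_{>N}v\,,\qquad a=v-b\,,\qquad \alpha_k=\frac{|k|}{N}\,|a_k|\,,\qquad \beta_k=|b_k|\,.
$$
The maps $a$ and $b$ take values in $\R^m$, and $\|b\|=\|\beta\|_{\ell^2}=\tau$. By the definition of $\eps$ and Cauchy--Schwarz,
\begin{equation}\label{small}
N\tau^2\le\sum_k|k|\beta_k^2\le\eps^2\,,\qquad
\|\alpha\|_{\ell^1}\le\sqrt{2N}\,\|\alpha\|_{\ell^2}\le\sqrt2\,\eps\,.
\end{equation}
Lemma \ref{lady} and the triangle inequality in $\ell^2$ therefore give
\begin{equation}\label{errors}
\big\||b|^2\big\|\le\|\beta*\beta\|_{\ell^2}\le5\,\eps\tau\,,\qquad
\|\alpha*\beta\|_{\ell^2}\le\sqrt2\,\eps\tau\,.
\end{equation}

\medskip
\noindent$\bullet$ {\bf Estimate of $1-|a|^2$.}
This is a trigonometric polynomial of degree at most $2N$. Since $|v|=1$, it equals $2v\cdot b-|b|^2$, whose $L^2$ norm is at most $2\tau+5\eps\tau\le7\tau$. We apply Cauchy--Schwarz to its $4N+1$ coefficients and use (\ref{small}):
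\begin{equation}\label{unit}
\big\|1-|a|^2\big\|_{L^\infty}\le7\sqrt{5N}\,\tau\le16\,\eps\,,\qquad\mbox{hence}\qquad\|a\|_{L^\infty}\le5\,.
\end{equation}

\medskip
\noindent$\bullet$ {\bf Estimate of $a\cdot b$.}
The constraint also reads $2\,a\cdot b=(1-|a|^2)-|b|^2$, and $P_{>2N}$ annihilates $1-|a|^2$. So by (\ref{errors}),
\begin{equation}\label{dot}
\|P_{>2N}(a\cdot b)\|\le\tfrac12\big\||b|^2\big\|\le3\,\eps\tau\,.
\end{equation}

\medskip
\noindent$\bullet$ {\bf Estimate of $a\wedge b$.}
Let $|n|>2N$. For $k+l=n$ the triangle inequality gives
\begin{equation}\label{tri}
\big||l|-|k|\big|\le|n|\,,\qquad 0\le|n|+|k|-|l|\le2|k|\,.
\end{equation}
In particular all the sums below converge absolutely. Insert $v=a+b$ in (\ref{cl}). The terms $a_k\wedge a_l$ vanish because $|n|>2N$. The two mixed sums are equal, since exchanging $k$ and $l$ and reversing the wedge product changes the sign twice. Hence
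$$
2\sum_{k+l=n}(|l|-|k|)\,a_k\wedge b_l+\sum_{k+l=n}(|l|-|k|)\,b_k\wedge b_l=0\,,
$$
which we rewrite as
$$
|n|\,(a\wedge b)_n=\sum_{k+l=n}(|n|+|k|-|l|)\,a_k\wedge b_l-\frac12\sum_{k+l=n}(|l|-|k|)\,b_k\wedge b_l\,.
$$
By (\ref{tri}) the right-hand side has norm at most $4N(\alpha*\beta)_n+|n|(\beta*\beta)_n$. Dividing by $|n|>2N$, we get
$$
|(a\wedge b)_n|\le2(\alpha*\beta)_n+(\beta*\beta)_n\,,
$$
and (\ref{errors}) yields
\begin{equation}\label{wedge}
\|P_{>2N}(a\wedge b)\|\le(2\sqrt2+5)\,\eps\tau\le8\,\eps\tau\,.
\end{equation}

\medskip
\noindent$\bullet$ {\bf Estimate of $b$.}
By (\ref{alg}),
\begin{equation}\label{recover}
b=(1-|a|^2)\,b+(a\cdot b)\,a-(a\wedge b)\,a\,.
\end{equation}
For any scalar or matrix valued $f\in L^2(\T)$, the product $(f-P_{>2N}f)\,a$ has degree at most $3N$. Therefore
$$
\|P_{>3N}(fa)\|=\big\|P_{>3N}\big((P_{>2N}f)\,a\big)\big\|\le5\,\|P_{>2N}f\|\,.
$$
We apply $P_{>3N}$ to (\ref{recover}) and use (\ref{unit}), (\ref{dot}) and (\ref{wedge}):
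$$
\tau(3N)=\|P_{>3N}b\|\le(16+5\cdot3+5\cdot8)\,\eps\tau=71\,\eps\tau\,.
$$
This is (\ref{decay}).\hfill$\Box$

\section{The Euler--Lagrange Equation and Smoothness of $\mathbf{1/2}$-Harmonic Maps into the Sphere}\label{reg}

We begin with the usual weak form of the equation $\Delta^{1/2}u\perp T_uS^{m-1}$. The proof is routine. We include it because our test maps are neither smooth nor compactly supported.

\begin{Lemma}\label{weak}
Let $u$ be a weak $1/2$-harmonic map. Then $E(u,w)=0$ for every $\R^m$-valued $w\in X$ with $u\cdot w=0$ almost everywhere.
\end{Lemma}

\noindent{\bf Proof.} Say that $f_j\to f$ {\it boundedly} if $f_j\to f$ almost everywhere and $\|f_j\|_{L^\infty}+L(f_j)$ is bounded. In that case $Df_j$ is bounded in $L^2(\R^2)$ and tends to $Df$ almost everywhere, hence weakly. So $E(u,f_j)\to E(u,f)$. The product rule
$$
D(fg)(x,y)=f(x)\,Dg(x,y)+g(y)\,Df(x,y)
$$
shows that $X$ is closed under products and that products preserve bounded convergence. Thus the linear form
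$$
\Lambda(\phi)=E\big(u,\phi-(u\cdot\phi)u\big)\,,\qquad\phi\in X\,,
$$
is continuous under bounded convergence.

Let $\phi\in C_c^\infty(\R,\R^m)$, and for small $t\neq0$ set
$$
w_t=\frac{\Pi(u+t\phi)-u}{t}=\int_0^1d\Pi(u+st\phi)\,\phi\ ds\,.
$$
The differential $d\Pi$ is bounded and Lipschitz on $\{1/2\le|z|\le3/2\}$. Hence $w_t\to d\Pi(u)\phi=\phi-(u\cdot\phi)u$ boundedly as $t\to0$. Since
$$
\frac{L(\Pi(u+t\phi))-L(u)}{t}=2E(u,w_t)+t\,L(w_t)\,,
$$
Definition \ref{def} gives $\Lambda(\phi)=0$.

Mollification increases neither the supremum norm nor $L$, so $\Lambda$ vanishes on all compactly supported $\phi\in X$. Next take $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. As $L$ is invariant under dilations, $\chi(\cdot/j)\to1$ boundedly. Hence $E(u,w)=\Lambda(w)=\lim_j\Lambda(\chi(\cdot/j)\,w)=0$.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Proposition \ref{EL}.} Since $v=\tilde u$, formula (\ref{circle}) gives $\sum_k|k||v_k|^2=L(u)/2\pi<\infty$. Fix $n\in\Z$ and let $g(x)=e^{-2in\arctan x}$. Then $\tilde g(\theta)=e^{-in\theta}$, so $g\in X$ by (\ref{circle}). Let $e_1,\dots,e_m$ be the standard basis of $\R^m$, and for $1\le\mu,\nu\le m$ set
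$$
w=g\,(u^\mu e_\nu-u^\nu e_\mu)\,,\qquad\mbox{so that}\qquad \tilde w_{-l}=v^\mu_{n-l}\,e_\nu-v^\nu_{n-l}\,e_\mu\,.
$$
Lemma \ref{weak} applies to the real and imaginary parts of $w$. By (\ref{form}), and since $\mu$ and $\nu$ are arbitrary,
$$
\sum_{k+l=n}|l|\,v_k\wedge v_l=0\,,
$$
with absolute convergence. Exchanging $k$ and $l$ gives $\sum_{k+l=n}|k|\,v_k\wedge v_l=0$. The difference of these two identities is (\ref{cl}).\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} By Proposition \ref{EL}, Theorem \ref{tail} applies to $v$. Fix $s>0$. Since $\eps(N)\to0$, we have $\tau(3^{j+1})\le3^{-s}\tau(3^j)$ for all large $j$. So there is a constant $C$, depending on $s$ and $u$, with $\tau(3^j)\le C\,3^{-js}$ for all $j\ge0$. For $3^j<|k|\le3^{j+1}$ it follows that
$$
|v_k|\le\tau(3^j)\le3^sC\,|k|^{-s}\,.
$$
As $s$ is arbitrary, $v$ agrees almost everywhere with a map in $C^\infty(\T)$, and $u(x)=v(2\arctan x)$ is smooth.

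The chain rule gives $|u'(x)|\le2\|v'\|_{L^\infty}/(1+x^2)$. Thus $u$ is bounded and Lipschitz, and so
$$
\Delta^{1/4}u(x)=c\int_\R\frac{u(x)-u(y)}{|x-y|^{3/2}}\,dy
$$
is bounded, $c$ being a normalizing constant. Together with $L(u)<\infty$, this bounds the integral in (\ref{morrey}) by a constant times $\min\{r,1\}\le r^\gamma$.\hfill$\Box$

\end{document}
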